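\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\hypersetup{hidelinks=true}

\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[H\"older retractions by truncation]{Compact H\"older retractions by truncation of coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Medina proved that every separable Banach space admits, for each $\alpha\in(0,1)$, an $\alpha$-H\"older retraction onto a compact convex set with dense linear span. We give a proof of less than a page which uses only the Hahn--Banach theorem. The set is a thin cube over a biorthogonal system, the retraction truncates coordinates, and the same map works for all $\alpha$. We also give short independent proofs of the two companion results of Medina, on flat convex sets and on nearest point maps. In the former, exponential flatness is relaxed to polynomial flatness.
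\end{abstract}

\maketitle

\section{Introduction}

This note deals with retractions of a separable Banach space onto compact convex sets which generate it. Godefroy and Ozawa \cite{GO14} asked whether such a retraction can always be chosen Lipschitz, and noted that this is so for spaces with an unconditional basis. H\'ajek and Medina extended the positive answer to spaces with a finite dimensional decomposition \cite{HM21}. They also showed that a Lipschitz retraction onto a sufficiently flat set of this kind forces the bounded approximation property \cite{HM22}.

Medina \cite[Theorem 2.1]{Med22} then solved the H\"older version of the problem for all separable spaces and all exponents $\alpha<1$. His retraction is a Whitney-type average, modelled on the approach of Bru\`e, Di Marino and Stra \cite{BDS21} to a theorem of Lee and Naor \cite{LN05}. It requires nets of the set at every scale, a cover of its complement, a volumetric bound for the multiplicity of the cover, a partition of unity and a case analysis. The later account by Barroso and Ferreira \cite[Section 3]{BF23} follows the same construction, and we know of no other proof.

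Our purpose is to show that the theorem needs none of these tools. For a fundamental biorthogonal system $(e_n,f_n)$ we put
$$R(x)=\sum_n\max\big\{-\rho_n,\min\{f_n(x),\rho_n\}\big\}\,e_n.$$
This is the natural retraction in the case of an unconditional basis considered in \cite{GO14}, and the formula is not new. As pointed out in the introduction of \cite{HM21}, that approach to the Lipschitz problem already fails for Schauder bases. Our observation is that the H\"older problem does not require any property of the system. The Lipschitz constant of the $n$-th term does not grow when $\rho_n$ decreases, while its size tends to zero. Hence its H\"older constant is as small as we wish, and the triangle inequality finishes the proof. The complete argument is in Subsections \ref{set} and \ref{map}.

The rest of the note is not needed for the main theorem, and covers the other results of \cite{Med22}. There it is shown that every $(20^{n/(\alpha-1)})$-flat convex set is an absolute $\alpha$-H\"older retract. In Subsection \ref{flatsets} we obtain this conclusion for all $(r_n)$-flat convex sets with $(r_n)$ nonincreasing and $\sum_n nr_{n-1}^{1-\alpha}<\infty$, again by summing a series of small Lipschitz maps. In Section \ref{NPM} we write down an explicit rotund norm on $\ell_2$ which recovers Medina's example of a nearest point map that is not uniformly continuous. A stronger result in this direction is due to Medina and Quilis \cite{MQ24}, who treat all nontrivial compact convex sets with a single norm.

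\subsection{Definitions and notation.}

Banach spaces are real. We write $[S]$ for the closed linear span of a set $S\subset X$, and call $S$ generating if $[S]=X$. A map $f$ between metric spaces is $\alpha$-H\"older if there is $C>0$ with $d(f(x),f(y))\le C\,d(x,y)^\alpha$ for all $x,y$. A retraction of a metric space $M$ onto $K\subset M$ is a map $M\to K$ which fixes every point of $K$. If there is an $\alpha$-H\"older one, $K$ is an $\alpha$-H\"older retract of $M$. If this holds for every $M\supset K$, then $K$ is an absolute $\alpha$-H\"older retract. A norm is rotund if $\|x+y\|<2$ for all distinct unit vectors $x,y$. Results of \cite{Med22} and \cite{HM22} are numbered as in the arXiv versions.

\section{H\"older retractions onto compact convex sets}

The following statement contains \cite[Theorem 2.1]{Med22}.

\begin{theorem}\label{main}
Let $X$ be a separable Banach space. There are a generating compact convex set $K\subset X$ and a retraction $R:X\to K$ which is $\alpha$-H\"older for every $\alpha\in(0,1)$.
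\end{theorem}

\subsection{The cube.}\label{set}

Take a linearly independent sequence $(x_n)$ with dense span in $X$. If $\dim X<\infty$, this sequence and all the sums below are finite. The classical Gram--Schmidt procedure gives unit vectors $e_n\in X$ and functionals $f_n\in X^*$ such that
$$f_n(e_m)=\delta_{nm}\qquad\text{and}\qquad[e_i]_{i\le n}=[x_i]_{i\le n}.$$
Indeed, at step $n$ let $e_n$ be the normalization of $x_n-\sum_{i<n}f_i(x_n)e_i$. It is annihilated by $f_1,\dots,f_{n-1}$ and lies outside $[e_i]_{i<n}$, so the Hahn--Banach theorem provides $f_n$. Note that $\|f_n\|\ge1$. Define
$$\rho_n=(4\|f_n\|)^{-n}\le4^{-n},\qquad K=\Big\{\sum_na_ne_n\;:\;|a_n|\le\rho_n\text{ for all }n\Big\}.$$
These series converge uniformly, so $K$ is a continuous affine image of $\prod_n[-\rho_n,\rho_n]$. Thus $K$ is compact and convex. It is generating because it contains every $\rho_ne_n$.

\subsection{The retraction.}\label{map}

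\begin{proof}[Proof of Theorem \ref{main}]
Let $\tau_n(s)=\max\{-\rho_n,\min\{s,\rho_n\}\}$ and define $R:X\to K$ by
$$R(x)=\sum_n\tau_n\big(f_n(x)\big)\,e_n.$$
If $x=\sum_na_ne_n$ with $|a_n|\le\rho_n$, then $f_n(x)=a_n$ and so $R(x)=x$.

Let $x,y\in X$, $t=\|x-y\|$ and $\alpha\in(0,1)$. The function $\tau_n$ is $1$-Lipschitz and $|\tau_n|\le\rho_n$. Since $\min\{a,b\}\le a^\alpha b^{1-\alpha}$ for $a,b\ge0$, we get
\begin{equation}\label{key}
\|R(x)-R(y)\|\le\sum_n\min\big\{\|f_n\|t,\,2\rho_n\big\}\le t^\alpha\sum_n\|f_n\|^\alpha(2\rho_n)^{1-\alpha}.
\end{equation}
The last series converges, because its $n$-th term is at most $2\cdot4^{-n(1-\alpha)}$ as soon as $n(1-\alpha)\ge\alpha$.
\end{proof}

\begin{remark}
Smaller cubes give moduli of continuity arbitrarily close to linear. Let $\omega:(0,\infty)\to(0,\infty)$ be nondecreasing with $\omega(t)/t\to\infty$ as $t\to0$. Pick $t_n>0$ such that $\|f_n\|t\le2^{-n}\omega(t)$ for $0<t\le t_n$, and decrease $\rho_n$ so that $2\rho_n\le2^{-n}\omega(t_n)$. Each minimum in \eqref{key} is then at most $2^{-n}\omega(t)$, whence $\|R(x)-R(y)\|\le\omega(\|x-y\|)$ for $x\ne y$. Moduli of this kind can also be extracted from \cite[Theorem 2.7]{Med22}.
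\end{remark}

\subsection{Flat sets.}\label{flatsets}

We turn from the cube to general convex sets, measured as in \cite[Definition 2.2]{Med22}.

\begin{definition}
Let $(r_n)_{n\ge0}$ be a null sequence of positive numbers. A compact subset $K$ of a Banach space, with $0\in K$, is $(r_n)$-flat if there is a sequence $(e_n)$ generating $[K]$ such that the sections $K_0=\{0\}$ and $K_n=K\cap[e_i]_{i\le n}$ satisfy $d(x,K_n)\le r_n$ for all $x\in K$ and $n\ge0$.
\end{definition}

We use three classical facts. Every finite dimensional normed space has a basis of unit vectors whose coordinate functionals have norm one (Auerbach's lemma, see \cite{Fab11}). A real Lipschitz function on a subset of a metric space extends to the whole space with the same constant (McShane's theorem \cite{McS34}). The Euclidean nearest point map onto a closed convex set is $1$-Lipschitz. Together they give the following well known lemma.

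\begin{lemma}\label{fd}
Let $C$ be a nonempty compact convex subset of a normed space $E$ with $\dim E\le n$. Every metric space $M\supset C$ admits an $n$-Lipschitz retraction onto $C$.
\end{lemma}

\begin{proof}
Let $(u_i)$ be an Auerbach basis of $E$, and let $|\cdot|$ be the Euclidean norm for which it is orthonormal. Then $\|\cdot\|\le\sqrt n\,|\cdot|$. Extend the coordinate functionals from $C$ to $1$-Lipschitz functions $g_i$ on $M$. The map $\sum_ig_i(\cdot)u_i:M\to(E,|\cdot|)$ is $\sqrt n$-Lipschitz and fixes the points of $C$. Compose it with the Euclidean nearest point map onto $C$.
\end{proof}

The choice $r_n=20^{n/(\alpha-1)}$ in the next result gives \cite[Theorem 2.9]{Med22}. One may also take $r_n=(n+1)^{-s}$ for any $s>2/(1-\alpha)$.

\begin{theorem}\label{flatthm}
Let $\alpha\in(0,1)$ and let $(r_n)$ be a nonincreasing sequence of positive numbers with $\sum_{n\ge1}nr_{n-1}^{1-\alpha}<\infty$. Then every $(r_n)$-flat convex set $K$ is an absolute $\alpha$-H\"older retract.
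\end{theorem}

\begin{proof}
Let $M\supset K$ be a metric space. Put $P_0=0$, and for $n\ge1$ let $P_n:M\to K_n$ be an $n$-Lipschitz retraction given by Lemma \ref{fd}. Define
$$D_n=P_n-P_{n-1},\qquad\varphi_n=\max\Big\{0,1-\frac{d(\cdot,K)}{r_{n-1}}\Big\},\qquad R=\sum_{n\ge1}\varphi_nD_n.$$
The map $D_n$ is $2n$-Lipschitz and vanishes on $K_{n-1}$. If $\varphi_n(x)>0$, then $d(x,K_{n-1})\le2r_{n-1}$ and so $\|D_n(x)\|\le4nr_{n-1}$. Hence $\|\varphi_nD_n\|\le4nr_{n-1}$ everywhere, and the series converges uniformly. Also, for such $x$ and any $y\in M$, the identity
$$(\varphi_nD_n)(x)-(\varphi_nD_n)(y)=\big(\varphi_n(x)-\varphi_n(y)\big)D_n(x)+\varphi_n(y)\big(D_n(x)-D_n(y)\big)$$
bounds the norm of the left side by $(4n+2n)\,d(x,y)$. By symmetry, $\varphi_nD_n$ is $6n$-Lipschitz. As in \eqref{key}, we conclude that
$$\|R(x)-R(y)\|\le\sum_{n\ge1}8n\min\{d(x,y),r_{n-1}\}\le8\,d(x,y)^\alpha\sum_{n\ge1}nr_{n-1}^{1-\alpha}.$$

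It remains to check that $R$ is a retraction onto $K$. Since $1\ge\varphi_1\ge\varphi_2\ge\dots\ge0$, each partial sum
$$\sum_{n=1}^N\varphi_nD_n=(1-\varphi_1)P_0+\sum_{n=1}^{N-1}(\varphi_n-\varphi_{n+1})P_n+\varphi_NP_N$$
is pointwise a convex combination of elements of $K$. Thus $R(M)\subset K$. At a point $x\in K$ the partial sum equals $P_N(x)$, and
$$\|P_N(x)-x\|\le(N+1)\,d(x,K_N)\le(N+1)r_N\longrightarrow0.$$
Therefore $R(x)=x$.
\end{proof}

We can now recover \cite[Corollaries 2.11 and 2.12]{Med22}, with one set for all exponents.

\begin{corollary}
The cube $K$ of Subsection \ref{set} is $(4^{-n})$-flat, and it is an absolute $\alpha$-H\"older retract for every $\alpha\in(0,1)$. If $X$ fails the bounded approximation property, then $K$ is not a Lipschitz retract of $X$.
\end{corollary}

\begin{proof}
Deleting the terms of index greater than $n$ moves a point of $K$ by at most $\sum_{k>n}4^{-k}\le4^{-n}$. So $K$ is $(4^{-n})$-flat and Theorem \ref{flatthm} applies.

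For the last assertion we quote \cite[Corollary 2.8]{HM22}. Suppose that a generating convex set $K\ni0$ is a Lipschitz retract of $X$, and that
$$\liminf_n\,(3+\ep)^n\sup_{x\in K}d\big(x,[e_i]_{i\le n}\big)=0$$
for some $\ep>0$ and some generating sequence $(e_n)\subset\operatorname{span}K$. Then $X$ has the bounded approximation property. Our cube satisfies the displayed condition with $\ep=1/2$.
\end{proof}

\section{Nearest point maps}\label{NPM}

For a rotund norm, every point has a unique nearest point in a given nonempty compact convex set. The following is \cite[Theorem 3.1]{Med22}.

\begin{theorem}\label{npm}
Let $\delta\in(0,1)$ and let $K\subset\ell_2$ be a finite dimensional compact convex set with more than one point. There are $p\in K$ and a rotund norm with $\|\cdot\|_2\le\|\cdot\|\le(1+3\delta)\|\cdot\|_2$ whose nearest point map $P:\ell_2\to K$ is not uniformly continuous on $p+\ep B_{\ell_2}$ for any $\ep>0$.
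\end{theorem}

The test points below are adapted from \cite{Med22}. In place of the unit ball built there from convex hulls, we use the standard renorming device of a weighted sum of norms.

\subsection{The norm.}

After a translation we may take $p=0\in K$, and $\eta v\in K$ for some $\eta>0$ and $\|v\|_2=1$. Choose an orthonormal sequence $a_1,b_1,a_2,b_2,\dots$ orthogonal to $[K]$, and set
$$q_n(x)=(1+\delta)\,|\langle x,a_n\rangle|+\delta\,|\langle x,b_n+v/n\rangle|,$$
$$N_k(x)=\max\Big\{\|x\|_2,\ \sup_{n\ge k}q_n(x)\Big\},\qquad\|x\|=\sum_{k\ge1}2^{-k}N_k(x).$$
Each $N_k$ is a norm between $\|\cdot\|_2$ and $(1+3\delta)\|\cdot\|_2$, and hence so is $\|\cdot\|$. For fixed $x$ we have $q_n(x)\to0$, so $N_k(x)=\|x\|_2$ for large $k$. If $x\ne y$ and $\|x\|=\|y\|=1$, then $x$ and $y$ are not positively proportional, and it follows that $N_k(x+y)<N_k(x)+N_k(y)$ for large $k$. Thus $\|\cdot\|$ is rotund.

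\begin{proof}[Proof of Theorem \ref{npm}]
Fix $n$ with $(2^n-1)\delta\ge n$. By the definition of the norm,
\begin{equation}\label{lower}
\|x\|\ge(1-2^{-n})\,q_n(x)+2^{-n}\|x\|_2\qquad\forall x\in\ell_2.
\end{equation}
Let $c\in[0,\delta]$ and $z=a_n+\frac cnb_n-cv$. For $m\ne n$ we have
$$q_m(z)=\delta c/m\le1\le\|z\|_2\le1+\delta=q_n(z),$$
so equality holds in \eqref{lower} at $z$. Let $u\in[K]$ and $s=\langle u,v\rangle$. Then $q_n(z+u)=q_n(z)+\delta|s|/n$. Moreover, $u-sv$ is orthogonal to $z+sv$, so $\|z+u\|_2\ge\|z+sv\|_2\ge\|z\|_2-|s|$. By \eqref{lower},
$$\|z+u\|\ge\|z\|+\Big((1-2^{-n})\frac\delta n-2^{-n}\Big)|s|\ge\|z\|.$$
This says that $cv$ is a nearest point of $[K]$ to $a_n+\frac cnb_n$.

Given $\ep>0$, put $\lambda=\min\{\eta,\ep/2\}$, so that $\lambda cv\in K$. Taking $c=0$ and $c=\delta$, homogeneity and uniqueness of nearest points give
$$P(\lambda a_n)=0,\qquad P\Big(\lambda a_n+\frac{\lambda\delta}{n}b_n\Big)=\lambda\delta v$$
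for all large $n$. Both points lie in $\ep B_{\ell_2}$ and their distance tends to zero, while their images stay a fixed distance apart.
\end{proof}

\end{document}
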